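\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{Consistency of sewing estimators via the Gauss--Green formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A surface integral over the boundary of an unknown body can be estimated from random points labeled as inside or outside. Jim\'enez and Yukich [\textit{Ann. Statist.} \textbf{39} (2011) 232--260] do this with the Delaunay simplices that have vertices of both kinds, and their main theorem asserts convergence of the mean and strong consistency. We give a short proof. The mean is found from one application of the Gauss--Green formula. Almost sure convergence then follows from Bernstein's inequality, with no further information about the boundary. The proof covers every compact body of finite perimeter and also gives the variance asymptotics. In this generality the limit is an integral over the reduced boundary. It is the integral over the whole boundary when the body has tangent half-spaces almost everywhere, which is the form of the tangency hypothesis used in the original proof. An example shows that tangent planes to the boundary alone do not suffice.
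\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62G05; secondary 60D05.\\
\textit{Key words and phrases.} Surface estimation, Delaunay triangulation, finite perimeter, strong consistency.

\section{Introduction}

Recovering the size of the boundary $\Gamma$ of a body $G\subset\R^d$ from labeled random points is a basic problem of set estimation. Cuevas et al.\ \cite{CFR} treat it through the Minkowski content, at the price of a smoothing parameter. Jim\'enez and Yukich \cite{JY} avoid this parameter by integrating over a polyhedral surface, the \textit{sewing}, taken from the Delaunay triangulation of the sample. Their main result (Theorem 3.1 of \cite{JY}) states that the integral of a function $h$ over the sewing converges, in expectation and almost surely, to a universal multiple of $\int_\Gamma h\,d\Gamma$.

The proof in \cite{JY} uses normal coordinates off the medial axis of $G$, the co-area formula, a comparison of $\Gamma$ with its parallel surfaces, and weak convergence of point processes. For the almost sure limit, it passes to a sample of fixed size in a thin tube along $\Gamma$ and applies a martingale inequality with exceptional sets. The later general theory of surface-order statistics also works in normal coordinates. Yukich \cite{Y} obtains weak laws and variance asymptotics for $C^2$ boundaries. Th\"ale and Yukich \cite{TY} use a Steiner-type formula to extend them to a class of sets having inner and outer touching balls at almost every boundary point.

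Our proof needs neither normal coordinates nor the volume of a tube. It rests on two observations.
\begin{enumerate}
\item A sample point contributes only if one of its Delaunay neighbors is on the other side of $\Gamma$. Its expected contribution is therefore a \textit{bounded} multiple of an average of the differences $\1_G(x)-\1_G(x+v)$. The Gauss--Green formula turns the integral of any bounded function against such a difference into an exact integral over the boundary, where dominated convergence applies.
\item For $h\ge0$, the statistic is, with high probability, a sum of small, \textit{nonnegative}, locally dependent terms. Such a sum is concentrated as soon as its mean is bounded, wherever the nonzero terms happen to lie.
\end{enumerate}

Finite perimeter has been used in related problems. Reitzner et al.\ \cite{RSZ} find the mean volume error of the Poisson--Voronoi approximation from Galerne's covariogram theorem \cite{Ga}, which Kiderlen and Rataj \cite{KR} extend to dilations by finite sets. The closest precedent for our Lemma \ref{surface} is Theorem 3.1 of Eleuteri et al.\ \cite{ELT}, which builds on \cite{MPPP}. It treats $C^1$ functions of a mollified indicator by differentiating in the scale and then using the Gauss--Green formula and a blow-up. We use the same two tools, but replace the differentiation by a division, so that the functional need only be continuous and suitably dominated. The probabilistic devices are standard: localization by occupied cubes, Hoeffding's splitting of a locally dependent sum \cite{H}, and conditioning a Poisson sample on its size.

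Section \ref{setting} fixes the notation and Section \ref{asymptotics} states the results. Section \ref{example} explains by an example how the tangency hypothesis must be read, and Section \ref{conclusions} contains concluding remarks. The proofs, which use no result of \cite{JY}, are in Section \ref{proofs}.

\section{The setting: Sewings and reduced boundaries}\label{setting}

Let $d\ge2$, let $\mu$ be Lebesgue measure, and let $G$ be a compact subset of a bounded open box $Q\subset\R^d$. By scaling we may take $\mu(Q)=1$. We write $\Gamma:=\partial G$ and $B^c:=\R^d\setminus B$.

For a locally finite set $\X\subset\R^d$, the Delaunay triangulation $\calD(\X)$ consists of the $d$-simplices with vertices in $\X$ whose open circumball misses $\X$. Distinct vertices $x,y$ of such a simplex are \textit{neighbors}, written $x\sim y$. Following \cite{JY}, the \textit{sewing} of a Borel set $B$ consists of the simplices of $\calD(\X)$ with vertices in both $B$ and $B^c$. The \textit{inner sewing} $\mathcal S^-(\X,B)$ is the set of those $(d-1)$-dimensional faces of these simplices whose vertices all lie in $B$. The outer sewing of $B$ is the inner sewing of $B^c$. The score of $x\in\X$ is
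\[
\xi(x,\X,B):=\frac1d\sum_{f\in\mathcal S^-(\X,B):\ x\text{ is a vertex of }f}\Hd(f).
\]
Three properties are immediate.
\begin{enumerate}
\item[(P1)] $\xi$ is invariant under rigid motions and homogeneous of degree $d-1$.
\item[(P2)] $\xi(x,\X,B)$ is determined by the Delaunay simplices at $x$ and by which of their vertices lie in $B$. It vanishes unless $x\in B$ and $x$ has a neighbor in $B^c$.
\item[(P3)] $0\le\xi(x,\X,B)\le M(x,\X)$, the total $\Hd$-measure of the Delaunay faces at $x$.
\end{enumerate}

Let $X_1,X_2,\dots$ be independent and uniform on $Q$, and put $\X_n:=\{X_1,\dots,X_n\}$. For $h\colon Q\to\R$, the statistics of \cite{JY} are
\[
I_n^-:=\sum_{x\in\X_n}h(x)\,\xi(x,\X_n,G),\qquad
I_n^+:=\sum_{x\in\X_n}h(x)\,\xi(x,\X_n,G^c).
\]
Their Poissonized versions are $\calI_\la^\pm:=I^\pm_{N_\la}$, where $(N_\la)_{\la\ge0}$ is a Poisson counting process of unit rate, independent of the $X_k$. The function $h$ is \textit{inner continuous} if its restriction to $G$ is continuous. It is \textit{outer continuous} if its restriction to the closure of $Q\setminus G$ is continuous and bounded. (Boundedness is automatic if the closure is taken in $\R^d$.)

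We next recall the textbook facts about perimeter that we need. If $\Hd(\Gamma)<\infty$, as assumed in \cite{JY}, then $G$ has finite perimeter \cite[Proposition 3.62]{AFP}. A set $G$ of finite perimeter has a \textit{reduced boundary} $\Gamma^*\subset\Gamma$, shared with $G^c$, with $\Hd(\Gamma^*)<\infty$. Let $A$ be $G$ or $G^c$, and put
\[
A_{x,\ep}:=\ep^{-1}(A-x),\qquad \HH(\nu,t):=\{z\in\R^d: z\cdot\nu\le t\}.
\]
Convergence of sets will always mean convergence of their indicators in $L^1_{\rm loc}$. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, there is a Borel field $\nu=\nu(\gamma)$ of unit vectors on $\Gamma^*$ such that the Gauss--Green formula
\begin{equation}\label{GG}
\int_A\nabla g\,dx=\int_{\Gamma^*}g\,\nu\,d\Hd,\qquad g\in C^1_c(\R^d),
\end{equation}
holds, and
\begin{equation}\label{blow}
A_{\gamma,\ep}\to\HH(\nu(\gamma),0)\quad\text{as }\ep\to0,\qquad\gamma\in\Gamma^*.
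\end{equation}

It is also assumed in \cite{JY} that tangent spaces exist almost everywhere on $\Gamma$. The proof there (see Lemma 7.1 of \cite{JY}) uses this assumption to say that the dilated body approaches a half-space:
\begin{equation}\label{T}
\text{for $\Hd$-a.e.\ $\gamma\in\Gamma$, the sets $G_{\gamma,\ep}$ converge to a half-space as $\ep\to0$.}
\end{equation}
By Federer's theorem \cite[Theorem 3.61]{AFP}, $G$ has density $0$ or $1$ at $\Hd$-a.e.\ point outside $\Gamma^*$. A limit half-space in \eqref{T} is invariant under dilations, so it gives density $1/2$. Together with \eqref{blow}, this shows that
\begin{equation}\label{equiv}
\eqref{T}\text{ holds if and only if }\Hd(\Gamma\setminus\Gamma^*)=0.
\end{equation}

\section{Asymptotics}\label{asymptotics}

Let $\calP$ be a Poisson process of unit intensity on $\R^d$. Superscripts denote added points, as in $\calP^{0,z}:=\calP\cup\{0,z\}$. With $\HH_t:=\R^{d-1}\times(-\infty,t]$, define
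\[
\xi(t):=\xi(0,\calP^0,\HH_t),\qquad \alpha_d:=\int_0^\infty\EE[\xi(t)]\,dt.
\]

\begin{theorem}\label{main}
We have $0<\alpha_d<\infty$. Let $G\subset Q$ be a compact set of finite perimeter, for instance one with $\Hd(\Gamma)<\infty$. If $h$ is inner continuous, then
\[
\lim_{\la\to\infty}\EE[\calI^-_\la]=\lim_{n\to\infty}\EE[I_n^-]=\alpha_d\int_{\Gamma^*}h\,d\Hd
\]
and
\[
\lim_{\la\to\infty}\calI^-_\la=\lim_{n\to\infty}I_n^-=\alpha_d\int_{\Gamma^*}h\,d\Hd\qquad\text{a.s.}
\]
If $h$ is outer continuous, the same limits hold for $\calI_\la^+$ and $I_n^+$. Under \eqref{T}, $\Gamma^*$ may be replaced by $\Gamma$.
\end{theorem}

The last sentence gives Theorem 3.1 of \cite{JY}. By \eqref{equiv} and the case $h\equiv1$, condition \eqref{T} is also necessary for the conclusion of that theorem.

The same method yields the companion result on the variance, Theorem 3.2 of \cite{JY}. For $z=(z_1,\dots,z_d)$, put
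\begin{align*}
c_t(z)&:=\EE[\xi(0,\calP^{0,z},\HH_t)\,\xi(z,\calP^{0,z},\HH_t)]-\EE[\xi(t)]\,\EE[\xi(t-z_d)],\\
V_d&:=\int_0^\infty\Bigl(\EE[\xi^2(t)]+\int_{\R^d}c_t(z)\,dz\Bigr)dt.
\end{align*}
In \cite{JY} the term subtracted in $c_t(z)$ is printed as $(\EE[\xi(t)])^2$, which makes the integral over $\{z_d>t\}$ diverge. The form above is the one that arises in the proof there, and it agrees with \cite{Y}.

\begin{theorem}\label{variance}
Let $G$ be as in Theorem \ref{main}. If $h$ is inner continuous, then
\[
\lim_{\la\to\infty}\la^{(d-1)/d}\Var[\calI_\la^-]=V_d\int_{\Gamma^*}h^2\,d\Hd.
\]
If $h$ is outer continuous, the same limit holds for $\calI_\la^+$. Under \eqref{T}, $\Gamma^*$ may be replaced by $\Gamma$.
\end{theorem}

\section{An example}\label{example}

One might read the tangency hypothesis as a condition on $\Gamma$ alone, without requiring $G$ to fill one side of the tangent plane. The limit over $\Gamma$ is then false, even under all the other assumptions of \cite{JY}.

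Let $(q_j)_{j\ge1}$ be dense in the segment $S:=[0,1]\times\{0\}$, let $D_j$ be the closed disc with center $q_j$ and radius $r_j:=2^{-j}/10$, and let $G:=S\cup\bigcup_jD_j$. This set is compact and is the closure of its interior. Hence every ball centered on $\Gamma$ meets both $G$ and $G^c$ in positive measure, which is the $\mu$-boundary condition of \cite{JY}. Moreover, $\Gamma\subset S\cup\bigcup_j\partial D_j$ is rectifiable and has finite length.

The set $S':=S\setminus\bigcup_jD_j$ has length at least $4/5$. Since $\sum_jjr_j<\infty$, the Borel--Cantelli lemma shows that almost every $\gamma\in S'$ satisfies $|\gamma-q_j|\ge jr_j$ for all large $j$. Every double cone about the horizontal axis with apex at such a $\gamma$ contains all points of $G$ sufficiently close to $\gamma$. Thus $\gamma\in\Gamma$ and the axis is tangent to $\Gamma$ at $\gamma$, but $G$ has density $0$ there, so that $\gamma\notin\Gamma^*$. Off the axis, $\Gamma$ is locally a finite union of circular arcs, and $\Gamma\setminus S'$ meets the axis in a countable set. So $\Gamma$ has a tangent line almost everywhere. Yet for $h\equiv1$ the limit in Theorem \ref{main} is at most $\alpha_2(\mathcal H^1(\Gamma)-4/5)$.

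\section{Conclusions}\label{conclusions}

The normalized sewing statistics consistently estimate integrals over the reduced boundary of any compact body of finite perimeter. The regularity of the body enters the proof only through Lemma \ref{surface}.

The proofs apply unchanged if a face is counted once for each sewing simplex containing it, with $\alpha_d$ and $V_d$ defined from the modified score. Chenavier and Devillers \cite{CD} count in this way along a planar segment and obtain the constant $35/(3\pi^2)\approx1.182$, which matches the value simulated in \cite{JY}.

\section{Proofs and technical results}\label{proofs}

Throughout, $A:=G$ in the inner case and $A:=G^c$ in the outer case, and we drop the superscripts $\pm$. The positive constants $c,C$ depend only on $d,Q,G,h$ and may change from line to line. Let $\Pi_\la$ be a Poisson process of intensity $\la$ on $\R^d$, with $\Pi_1=\calP$. We use the Mecke formula
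\[
\EE\sum_{x\in\Pi_\la}F(x,\Pi_\la)=\la\int_{\R^d}\EE[F(x,\Pi_\la\cup\{x\})]\,dx,\qquad F\ge0,
\]
and its iterates for sums over tuples of distinct points \cite[Chapter 4]{LP}.

The first lemma is deterministic. For a Borel set $B\subset\R^d$, put
\[
K(B):=\int_{B^c}e^{-|y|}\,dy.
\]

\begin{lemma}\label{surface}
Let $\Phi$ be a real function on Borel sets which is continuous under $L^1_{\rm loc}$ convergence and satisfies $|\Phi|\le CK$. Then, for every bounded continuous $\varphi\colon\R^d\to\R$,
\begin{equation}\label{surf}
\lim_{\ep\to0}\frac1\ep\int_A\varphi(x)\,\Phi(A_{x,\ep})\,dx
=\int_{\Gamma^*}\varphi(\gamma)\int_0^\infty\Phi\bigl(\HH(\nu(\gamma),t)\bigr)\,dt\,\Hd(d\gamma).
\end{equation}
\end{lemma}

\begin{proof}
For $v\in\R^d$ and bounded Borel $g$, we have
\begin{equation}\label{shift}
\int_{\R^d}g(x)\bigl(\1_A(x)-\1_A(x+v)\bigr)dx
=\int_{\Gamma^*}\int_0^1g(\gamma-sv)\,(v\cdot\nu)\,ds\,\Hd(d\gamma).
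\end{equation}
Indeed, if $g\in C^1_c$, the left side is $\int_A(g(x)-g(x-v))\,dx=\int_0^1\int_Av\cdot\nabla g(x-sv)\,dx\,ds$, and \eqref{GG} applies. Both sides are integrals of $g$ against finite signed measures, so the identity extends to bounded Borel $g$.

Let $w:=\Phi/K$, with $0/0:=0$. This function is bounded, and it is continuous at every half-space because $K$ is continuous and positive there. For $x\in A$,
\[
\Phi(A_{x,\ep})=w(A_{x,\ep})\int_{\R^d}e^{-|y|}\bigl(\1_A(x)-\1_A(x+\ep y)\bigr)dy.
\]
Apply Fubini's theorem and \eqref{shift}, with $v=\ep y$ and $g(x)=(\varphi\1_A)(x)\,w(A_{x,\ep})$. The expression under the limit in \eqref{surf} becomes exactly
\[
\int_{\Gamma^*}\int_0^1\int_{\R^d}e^{-|y|}\,(y\cdot\nu)\,(\varphi\1_A)(\gamma-\ep sy)\,w(A_{\gamma,\ep}+sy)\,dy\,ds\,\Hd(d\gamma).
\]
The integrand is bounded by a constant times $|y|e^{-|y|}$. Fix $\gamma$ and $s>0$. By \eqref{blow}, $w(A_{\gamma,\ep}+sy)\to w(\HH(\nu,sy\cdot\nu))$ for every $y$, and $(\varphi\1_A)(\gamma-\ep sy)\to\varphi(\gamma)\1\{y\cdot\nu>0\}$ in $L^1_{\rm loc}(dy)$. By dominated convergence and the substitution $t=sy\cdot\nu$, the limit is the integral over $\Gamma^*$ of $\varphi(\gamma)$ times
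\[
\int_{\{y\cdot\nu>0\}}e^{-|y|}\int_0^{y\cdot\nu}w(\HH(\nu,t))\,dt\,dy
=\int_0^\infty w(\HH(\nu,t))\,K(\HH(\nu,t))\,dt.
\]
Since $wK=\Phi$, this proves \eqref{surf}.
\end{proof}

The second lemma is the usual localization of the Delaunay triangulation. Tile the window $W_r(x):=x+[-2dr,2dr)^d$ by $(4d)^d$ half-open cubes of side $r$. Let $R_{\la,r}(x)$ be the event that each tile contains at least one and at most $2\la r^d$ points of $\Pi_\la\setminus\{x\}$.

\begin{lemma}\label{local}
\textup{(i)} The event $R_{\la,r}(x)$ fails with probability at most $Ce^{-c\la r^d}$.

\textup{(ii)} If $x\in\X$ and each tile of $W:=W_r(x)$ meets $\X$, then $\calD(\X)$ and $\calD(\X\cap W)$ have the same simplices at $x$. These have diameter less than $2dr$, and $M(x,\X)\le(2dr\,\#(\X\cap W))^{d-1}$.

\textup{(iii)} Each moment of $M(0,\calP^{0,y,z})$ is bounded uniformly in $y,z\in\R^d$.
\end{lemma}

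\begin{proof}
(i) A Poisson variable with mean $m$ lies outside $[1,2m]$ with probability at most $e^{-m}+(e/4)^m$.

(ii) An open ball of radius at least $dr$ with $x$ on its boundary contains such a ball of radius exactly $dr$. The latter lies in $W$ and contains the tile holding its center, so it meets $\X\cap W$. Hence, in either triangulation, every simplex at $x$ has circumradius less than $dr$. Its closed circumball then lies in $W$, where the two point sets agree. Finally, there are at most $(\#(\X\cap W))^{d-1}$ faces at $x$, each of measure at most $(2dr)^{d-1}$.

(iii) By (i) and (ii), $P[M(0,\calP^{0,y,z})>Cr^{d^2-1}]\le Ce^{-cr^d}$ for $r\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By linearity we may assume $h\ge0$. By Tietze's theorem, there is a continuous $\varphi\ge0$ with compact support in $Q$ which equals $h$ at all points of $\overline A$ in some neighborhood of $G$. Put
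\[
T_\la:=\sum_{x\in\Pi_\la}\varphi(x)\,\xi(x,\Pi_\la,A),\qquad a:=\alpha_d\int_{\Gamma^*}h\,d\Hd.
\]
Part I shows that $\EE[T_\la]\to a$, and Part II deduces all four limits. The last sentence of the theorem then follows from \eqref{equiv}.

\medskip
\textit{Part} I. Let $\ep:=\la^{-1/d}$ and $\Phi(B):=\EE[\xi(0,\calP^0,B\cup\{0\})]$. The Mecke formula, (P1) and (P2) give
\[
\EE[T_\la]=\frac1\ep\int_A\varphi(x)\,\Phi(A_{x,\ep})\,dx.
\]
By (P2), replacing $B$ by $B'$ changes the score only if a neighbor of $0$ lies in $B\triangle B'$. So (P3) and the Mecke formula give
\begin{equation}\label{lip}
|\Phi(B)-\Phi(B')|\le\int_{B\triangle B'}\EE\bigl[M(0,\calP^{0,y})\,\1\{y\sim0\text{ in }\calP^{0,y}\}\bigr]dy
\le C\int_{B\triangle B'}e^{-|y|}\,dy.
\end{equation}
The last step follows from the Cauchy--Schwarz inequality and Lemma \ref{local}, because $y\sim0$ is impossible on $R_{1,|y|/(2d)}(0)$. Thus $\Phi$ is continuous, and $\Phi\le CK$ since $\Phi(\R^d)=0$. In particular, $\alpha_d\le C\int_0^\infty K(\HH_t)\,dt<\infty$. By rotation invariance, $\Phi(\HH(\nu,t))=\EE[\xi(t)]$ for $t>0$, so Lemma \ref{surface} yields $\EE[T_\la]\to a$.

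To see that $\alpha_d>0$, fix $t>0$. Any simplex with one vertex at $0$, $d-1$ further vertices in $\HH_t$ and one outside has an empty circumball with positive probability. By the Mecke formula, $\calD(\calP^0)$ contains such a simplex with positive probability, and so $\EE[\xi(t)]>0$.

\medskip
\textit{Part} II. Let $\la$ be large, $\ell:=(\log\la)^2$ and $r:=(\ell/\la)^{1/d}$. Call $x$ \textit{regular} if $R_{\la,r}(x)$ occurs, and let $J_\la$ be the contribution of the regular points to $T_\la$. Steps (a) and (b) concern only the law of $\calI_\la$, so in them we take the Poisson sample to be $\Pi_\la\cap Q$.

\medskip
\textit{Step} (a): \textit{truncation.} Suppose that all points of $\Pi_\la\cap Q$ are regular. Every sewing simplex has a vertex $x\in G$, and $W_r(x)\subset Q$ for all such $x$. By Lemma \ref{local}(ii), $\Pi_\la$ and $\Pi_\la\cap Q$ have the same sewing, and it lies within distance $2dr$ of $G$. Hence $\calI_\la=T_\la=J_\la$. The Mecke formula and Lemma \ref{local}(i) now give
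\begin{equation}\label{agree}
P[\calI_\la=T_\la=J_\la]\ge1-C\la e^{-c\ell}.
\end{equation}
Likewise, by the Mecke formula, scaling, the Cauchy--Schwarz inequality and Lemma \ref{local},
\[
0\le\EE[T_\la-J_\la]\le C\la^{1/d}\bigl(\EE[M(0,\calP^0)^2]\,e^{-c\ell}\bigr)^{1/2}\to0.
\]
Therefore $\EE[J_\la]\to a$.

\medskip
\textit{Step} (b): \textit{concentration.} For $k\in\mathbb Z^d$, let $Z_k$ be the contribution to $J_\la$ of the cube $r(k+[0,1)^d)$. If this cube holds a regular point $x$, then it lies in $W_r(x)$ and so holds at most $C\ell$ points. By Lemma \ref{local}(ii),
\[
0\le Z_k\le C\ell\,(r\ell)^{d-1}\le b:=\la^{-1/3},
\]
and $Z_k$ is a function of $\Pi_\la\cap r(k+[-2d,2d+1)^d)$. Grouping the indices $k$ by their residues modulo $4d+1$ splits $J_\la$ into $(4d+1)^d$ finite sums, each with independent terms. Any one of these sums $S$ satisfies
\[
\Var[S]\le\sum_k\EE[Z_k^2]\le b\,\EE[J_\la]\le Cb.
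\]
For $0<\delta<1$, Bernstein's inequality \cite[Chapter 2]{BLM} gives
\[
P[|S-\EE S|>\delta]\le2\exp\Bigl(-\frac{\delta^2}{2\Var[S]+2b\delta/3}\Bigr)\le2\exp(-c\delta^2\la^{1/3}).
\]
Combining this with Step (a), we obtain
\begin{equation}\label{tail}
P[|\calI_\la-a|>\delta]=O(\la^{-p})\qquad\text{for all fixed }\delta,p>0.
\end{equation}

\medskip
\textit{Step} (c): \textit{the four limits.} Given $N_n=n$, the variable $\calI_n$ has the law of $I_n$, and $P[N_n=n]\ge cn^{-1/2}$. So \eqref{tail} implies $P[|I_n-a|>\delta]=O(n^{-p})$ for all $\delta,p>0$. The Borel--Cantelli lemma gives $I_n\to a$ a.s. Since there are at most $n^d$ faces, $|I_n|\le Cn^d$, and the same tail bound gives $\EE[I_n]\to a$. Finally, $N_\la\to\infty$ a.s., whence $\calI_\la=I_{N_\la}\to a$ a.s.\ and $\EE[\calI_\la]=\sum_nP[N_\la=n]\,\EE[I_n]\to a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variance}]
Define $\varphi$, $T_\la$ and $\ep$ as above, now without sign conditions, which \eqref{agree} did not use. With $N:=\#(\Pi_\la\cap Q)$, we have $|\calI_\la|\le CN^d$ and $T_\la^4\le CN^3\sum_{x\in\Pi_\la\cap Q}M(x,\Pi_\la)^4$. By the Mecke formula and Lemma \ref{local}(iii), the fourth moments of $\calI_\la$ and $T_\la$ grow at most polynomially. So \eqref{agree} gives $\EE[(\calI_\la-T_\la)^2]=O(\la^{-p})$ for every $p$, and it suffices to treat $T_\la$.

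For $z\ne0$ and $B_0:=B\cup\{0\}$, put $\Phi_2(B):=\EE[\xi^2(0,\calP^0,B_0)]$ and
\[
\psi(z,B):=\EE[\xi(0,\calP^{0,z},B_0)\,\xi(z,\calP^{0,z},B_0)]-\EE[\xi(0,\calP^0,B_0)]\,\EE[\xi(z,\calP^z,B_0)].
\]
The Mecke formula and scaling give
\begin{equation}\label{var}
\la^{(d-1)/d}\Var[T_\la]=\frac1\ep\int_A\varphi(x)\Bigl(\varphi(x)\,\Phi_2(A_{x,\ep})+\int_{\R^d}\varphi(x+\ep z)\,\psi(z,A_{x,\ep})\,dz\Bigr)dx.
\end{equation}
We claim that
\begin{equation}\label{cov}
|\psi(z,B)|\le Ce^{-|z|}K(B).
\end{equation}
We may assume $0\in B$, and also $z\in B$, since otherwise $\psi(z,B)=0$. Share $\xi(0,\X,B)$ equally among the neighbors of $0$ in $B^c$. Let $u(y,\X)$ be the share of $y$, which is zero if $y$ is not such a neighbor. By (P2) and the Mecke formula, $\psi(z,B)=\int_{B^c}\Delta(y,z)\,dy$, where
\[
\Delta(y,z):=\EE[u(y,\calP^{0,y,z})\,\xi(z,\calP^{0,y,z},B)]-\EE[u(y,\calP^{0,y})]\,\EE[\xi(z,\calP^z,B)].
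\]
Let $\rho:=\max(|y|,|z|)$ and $r:=\rho/(6d^2)$, so that $W_r(x)$ lies within distance $\rho/3$ of $x$. Multiply each factor $u$ by the indicator of $R_{1,r}(0)$ and each factor $\xi$ by that of $R_{1,r}(z)$. By H\"older's inequality and Lemma \ref{local}, this changes $\Delta$ by at most $Ce^{-c\rho^d}$.

The modified $\Delta$ is zero by Lemma \ref{local}(ii). Indeed, if $y\notin W_r(0)$, both modified factors $u$ vanish. If $y\in W_r(0)$, then $|z|=\rho$ and the windows $W_r(0)$ and $W_r(z)$ are disjoint. Each modified factor depends only on the points in its own window, so the first expectation factorizes and cancels the second term. Hence $|\Delta(y,z)|\le Ce^{-c\rho^d}\le Ce^{-|y|-|z|}$, which proves \eqref{cov}.

The argument for \eqref{lip} shows that $\Phi_2$ is continuous and $\Phi_2\le CK$. Applied to the neighbors of both $0$ and $z$, it shows that $B\mapsto\psi(z,B\cup\{z\})$ is continuous. Since $\psi(z,B)=\1_B(z)\,\psi(z,B\cup\{z\})$, the bound \eqref{cov} and dominated convergence show that
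\[
\Psi(B):=\Phi_2(B)+\int_{\R^d}\psi(z,B)\,dz
\]
satisfies the hypotheses of Lemma \ref{surface}.

Let $\omega$ be the modulus of continuity of $\varphi$. Replacing $\varphi(x+\ep z)$ by $\varphi(x)$ in \eqref{var} causes an error of at most
\[
C\int_{\R^d}\omega(\ep|z|)\,e^{-|z|}\,dz\cdot\frac1\ep\int_AK(A_{x,\ep})\,dx.
\]
The first factor tends to zero, and the second stays bounded by Lemma \ref{surface}. What remains of \eqref{var} is $\ep^{-1}\int_A\varphi^2(x)\,\Psi(A_{x,\ep})\,dx$. By rotation invariance, $\int_0^\infty\Psi(\HH(\nu,t))\,dt=V_d$ for every unit vector $\nu$, so Lemma \ref{surface} completes the proof.
\end{proof}

\end{document}
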